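# Discreteness Can Purify a Hawking Particle Completely: Permanent Entanglement Transfer in a Quantum Gravity Toy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planckian degrees of freedom can restore the purity of Hawking radiation only if they take over all of its entanglement with the black hole interior, and keep it once the singularity has been crossed. In a loop quantized model of the interior, Perez and Viollet found that the outside Hawking particle becomes correlated with a weightless quantum hair. We show that these correlations contain no entanglement, reach at most half of the required mutual information, and fade beyond the singularity. We then give the infalling partner angular momentum and prove that the transfer can be complete and permanent. For a partner with finitely many levels and no conserved charge, the evolution operator, as a function of the hair, becomes Haar distributed at strong coupling. This holds for every regularization of the inverse area and uniformly in the final time. Generic states of the hair then purify the outside particle to any prescribed accuracy, and suitable ones do so exactly in the macroscopic limit. At arbitrary coupling, purification holds for typical regularizations of a sufficiently thick Planckian region. The back reaction is bounded explicitly, and the mass distribution of a macroscopic black hole is left unchanged.

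## I. Motivation

The radiation left by an evaporated black hole is in a highly mixed state [1]. If evolution is unitary and the information does not leave while the black hole is large, some other system must purify that radiation with almost no energy at its disposal. In the paradigm of Ashtekar and Bojowald [2] the dynamics continues across the singularity. Perez proposed that the purifying system is then the granular structure of geometry itself [3]: many microscopic states would describe the same smooth spacetime, allowing decoherence without dissipation in the sense of Unruh [4].

The proposal has been tested in analogue gravity [5] and in loop quantum cosmology [6,7]. In the latter the hidden variable is the offset $\epsilon$ of the lattice that supports the wave function, and tracing it out produces entropy at the bounce. The test closest to the black hole problem is due to Perez and Viollet [8], who used the interior model of [9]. They followed a Hawking pair of qubits on a superposition of two lattices, and found that the mutual information between the outside particle and $\epsilon$ grows as the partner nears the singularity.

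Purification demands more than correlation (see [10] for a general discussion). If the total state is pure and the outside particle has entropy $S_{\rm out}$, then

$$I_{{\rm out},\epsilon}+I_{\rm out,rest}=2S_{\rm out},\tag{I.1}$$

where "rest" stands for the inside partner and the macroscopic geometry. The hair purifies the particle when $I_{{\rm out},\epsilon}=2S_{\rm out}$. We will see that the model of [8] obeys $I_{{\rm out},\epsilon}\le S_{\rm out}$ for all parameters and any number of lattices. An ingredient is therefore missing.

Here we show that angular momentum supplies it. This is a natural candidate because, as stressed in [7], the non spherical modes are the ones that are blue shifted at the singularity. With one additional term in the constraint, and the same hair, $I_{{\rm out},\epsilon}$ can be brought arbitrarily close to $2S_{\rm out}$, and it stays there after the crossing. To our knowledge this is the first proof of complete purification by $\epsilon$ sectors.

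The information theory behind the effect is known. A system that is randomized by a hidden register surrenders its quantum information to that register. This is the no-hiding theorem [11], closely related to the quantum one-time pad [12] and to the black hole models [13,14], where suitable random unitaries are postulated. It is also known that long products of *independent* random factors approach the Haar measure [15–17], and Section IV D adapts that argument. Our main result requires a different one. The dynamics is deterministic, all its factors depend on the single number $\epsilon$, and one must exclude that arbitrarily many later steps undo the effect of the earlier ones.

Section II defines the model. Section III introduces the Hawking pair, bounds its back reaction, and reduces purification to the smallness of a single quantity. The results are stated and proved in Section IV, and their scope is discussed in Section V. We use Planck units.

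## II. The model

### A. Symmetry reduced phase space with angular momentum

As in [8,9], the interior metric is $ds^2=-f(r)dt^2+h(r)dr^2+r^2d\Omega^2$, with $t$ restricted to an interval of length $\ell_0$. To include angular momentum we use the construction of [18]. It consists of $2l+1$ massless scalar fields, proportional to the real spherical harmonics of degree $l$, with a common amplitude $\phi(r)$. Their total stress tensor is spherically symmetric. With $\mathcal N=\sqrt{fh}$ the Lagrangian is

$$\mathscr L=\frac{\ell_0}{2}\Big(\mathcal N+\frac{f+r\dot f}{\mathcal N}\Big)-2\pi\ell_0\Big(\frac{r^2f\dot\phi^2}{\mathcal N}+\mathcal N\,l(l+1)\phi^2\Big).$$

Eliminating $\mathcal N$ through $p_f=\ell_0r/(2\mathcal N)$, and setting $m=-fp_f$, one finds

$$H=\frac1r\Big(m+\frac{p_\phi^2}{16\pi m}\Big)-\frac{\ell_0^2r}{4p_f}+\frac{\pi\ell_0^2r}{p_f}\,l(l+1)\phi^2 .\tag{II.1}$$

For a black hole of mass $M$, the middle term is a matter independent correction of relative order $r/M$. We drop it, which is the deep interior approximation of [9]. We keep the last term, the only one that fails to commute with $p_\phi$. With the area $a=4\pi r^2$ as time and $y=\log p_f$, which is conjugate to $m$, the constraint reads

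$$p_a+\frac1{2a}\Big(m+\frac{p_\phi^2}{16\pi m}\Big)+c\,e^{-y}\phi^2\approx0,\qquad c=\frac{\ell_0^2\,l(l+1)}8 .\tag{II.2}$$

For $l=0$ this is the constraint of [8]. On the Schwarzschild background, where $m=\ell_0M$ and $p_f=\ell_0r/2$, it gives $\partial_a(a\,\partial_a\phi)=-l(l+1)\phi/(32\pi Mr)$. This is the Klein–Gordon equation (I.7) of [9] at zero Killing frequency.

### B. Loop quantization and dynamics

The geometry is represented on $\mathscr H_m=L^2(\mathbb R,dm)$, with $y=-i\partial_m$. In the loop representation only finite translations of $a$ exist. We set the step equal to one, so that evolution takes place on the lattices $\{n+\epsilon\}_{n\in\mathbb Z}$ with $0\le\epsilon<1$. Negative $a$ describes the future of the singularity.

Near $a=0$ the inverse area must be regularized. Following [8], we do not commit to a prescription. We replace $\log a$ by any $C^1$ function $\tau$ such that

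$$\tau(a)=\log|a|\quad\text{for }|a|\ge n_*,\tag{II.3}$$

where the positive integer $n_*$ measures the thickness of the Planckian region. One step toward the future is

$$\psi(a-1)=e^{-ic\,e^{-y}\phi^2}\,\exp\Big[\frac i2\big(\tau(a-1)-\tau(a)\big)\Big(m+\frac{p_\phi^2}{16\pi m}\Big)\Big]\psi(a).\tag{II.4}$$

The second factor is the dynamics of [8,9], with their sign convention. The first is the exponential of the new term. Assigning a separate unitary factor to it is part of the definition of the model, and we examine this choice in Section IV E.

### C. Quantum hair and the mass

We remove the vacuum evolution by writing $\psi(a)=e^{i\tau(a)m/2}\tilde\psi(a)$, which shifts $y$ by $\tau(a)/2$. On $\tilde\psi$, the step from $n+1+\epsilon$ to $n+\epsilon$ is

$$\mathcal W_n(\epsilon)=\exp\big(iv_n\,c\,e^{-y}\phi^2\big)\exp\Big(it_n\frac{p_\phi^2}{32\pi m}\Big),\tag{II.5}$$

where

$$t_n(\epsilon)=\tau(n+\epsilon)-\tau(n+1+\epsilon),\qquad v_n(\epsilon)=-e^{-\tau(n+\epsilon)/2}.\tag{II.6}$$

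By (II.3),

$$b_n\equiv\sup_{-1\le\epsilon\le2}\big(|t_n'|+|v_n'|\big)=O(|n|^{-3/2}).\tag{II.7}$$

In these variables the vacuum mass observable of [8,9] is $M=4\sqrt\pi\,m\,e^y/\ell_0^2$. In any ordering it acts on $\mathscr H_m$ alone, in the same way on every lattice. Thus $\epsilon$ labels a degeneracy of the mass, and in this sense the hair is weightless.

Reference [8] compares different lattices using $\psi$ instead of $\tilde\psi$. On a state of spread $\Delta m$ the two identifications differ by $O(\Delta m/|n|)$, apart from numerical phases and a unitary common to all lattices. They agree far from the singularity.

## III. A Hawking pair across the singularity

### A. The initial state

We truncate the inside partner to $\mathscr H_{\rm in}=\mathbb C^d$ with $d\ge2$, replacing $p_\phi^2$ and $\phi^2$ by Hermitian matrices. For a geometry peaked at $(m_0,y_0)$ we write

$$gA=\frac{p_\phi^2}{32\pi m_0},\qquad gB=c\,e^{-y_0}\phi^2,\tag{III.1}$$

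where $g>0$ is an overall coupling. We call the partner *irreducible* if only multiples of the identity commute with both $A$ and $B$, that is, if it carries no conserved charge.

For example, keep $d$ positive eigenvalues of $p_\phi$ with spacing $\mu$, and represent $\phi^2$ by the truncation of $(2-e^{i\mu\phi}-e^{-i\mu\phi})/\mu^2$. Then $A$ is diagonal with distinct entries and, for $l\ge1$, $B$ connects all neighbouring levels. This partner is irreducible. For $d=2$ its states are the states $|\pm\rangle$ of [8].

The total Hilbert space is $\mathscr H_\epsilon\otimes\mathscr H_m\otimes\mathscr H_{\rm in}\otimes\mathscr H_{\rm out}$, where $\mathscr H_\epsilon$ is spanned by $J$ lattices. The outside particle does not evolve. At the site $n=N$ we prepare

$$\Big(\sum_{k=1}^J\sqrt{w_k}\,|\epsilon_k\rangle\Big)\otimes|\chi\rangle\otimes|\Psi\rangle_{\rm in,out},\qquad\sum_kw_k=1 .\tag{III.2}$$

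Here $\Psi$ is any state of the pair, and $\chi$ is a minimal uncertainty Gaussian centred at $(m_0,y_0)$. We evolve (III.2) to the site $n=-N'$ and call the result $|\Omega\rangle$.

### B. Control of the back reaction

Replacing $m$ and $y$ by their mean values turns the evolution into the $d\times d$ matrix

$$U(\epsilon)=W_{-N'}\cdots W_{N-1},\qquad W_n=e^{igv_nB}e^{igt_nA}.\tag{III.3}$$

Let $\eta$ be the norm of the resulting error in $|\Omega\rangle$. Let $\Delta_1$ and $\Delta_2$ be the standard deviations of $z_1=m/m_0-1$ and $z_2=y-y_0$, so that $\Delta_1\Delta_2=1/(2m_0)$.

Each factor in (II.5) has the form $e^{i\theta\zeta(z)X}$, where $X$ is $A$ or $B$ and $\zeta(z)$ is $1/(1+z)$ or $e^{-z}$. In both cases $|\zeta(z)-1|\le2|z|$ for $|z|\le1/2$. The Gaussian probability of $|z|>1/2$ is at most $2e^{-1/(8\Delta^2)}$. Hence, on $\chi$ times any unit vector, setting $\zeta=1$ costs at most $2|\theta|\,\|X\|\Delta+3e^{-1/(16\Delta^2)}$.

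We make these replacements in chronological order, so that the geometry is still in the state $\chi$ at each of them. Adding the errors gives

$$\eta\le2g\max_k\sum_{n=-N'}^{N-1}\Big(\|A\|\Delta_1|t_n(\epsilon_k)|+\|B\|\Delta_2|v_n(\epsilon_k)|\Big)+3(N+N')\sum_{i=1,2}e^{-1/(16\Delta_i^2)}.\tag{III.4}$$

The model only makes sense below the horizon area, so we take $N,N'\le16\pi M^2$. Then $\sum|t_n|=O(\log M)$ and $\sum|v_n|=O(M)$. We have $m_0=\ell_0M$, and we take $\ell_0\ge M$, so that the cell is at least of the order of a Hawking wavelength [9]. The choice $\Delta_2=M^{-3/2}$ gives $\Delta_1\le M^{-1/2}/2$. At fixed $gA$, $gB$ and $\tau$ we obtain

$$\eta=O(M^{-1/2}\log M).\tag{III.5}$$

For a macroscopic black hole, (III.3) is therefore accurate on both sides of the singularity. In particular, the probability distribution of the mass changes by at most $\eta$ in total variation.

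### C. The late time limit

One further step changes $U(0)^\dagger U(\epsilon)$ by $O(gb_n)$, which is summable by (II.7). This matrix therefore converges uniformly in $\epsilon$ to a limit $\hat U(\epsilon)$, and

$$U(\epsilon)=U(0)\,\hat U(\epsilon)+O(g/\sqrt{N'}).\tag{III.6}$$

The factor $U(0)$ is common to all lattices and acts on the inside partner only. The joint state of the hair and the outside particle thus freezes for $N'\gg g^2$.

For $N'=\infty$ we define $U(\epsilon)=V\hat U(\epsilon)$, where $V$ is any limit point of $U(0)$. This is a uniform limit of the matrices (III.3) along a subsequence, so estimates that are uniform in $N'$ apply to it.

### D. A criterion for purification

Let ${\rm Ad}\,U$ denote conjugation by $U$ on traceless matrices, and $\|\cdot\|_2$ the Hilbert–Schmidt norm. Since ${\rm Tr\,Ad}\,U=|{\rm Tr}\,U|^2-1$, we can define

$$\delta^2\equiv\Big\|\sum_kw_k\,{\rm Ad}\,U(\epsilon_k)\Big\|_2^2=\sum_{k,k'}w_kw_{k'}\big|{\rm Tr}\,U(\epsilon_k)^\dagger U(\epsilon_{k'})\big|^2-1 .\tag{III.7}$$

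The standard decoupling argument [11,14] shows that $\delta$ controls purification. Suppose first that the pair is in the maximally entangled state $\Phi$ of two $d$-level systems and evolves with (III.3). Then ${\rm Tr}\,\rho_{\rm in,out}^2=(1+\delta^2)/d^2$, and therefore

$$\|\rho_{\rm in,out}-\mathbb 1/d^2\|_1\le d\,\|\rho_{\rm in,out}-\mathbb 1/d^2\|_2=\delta .$$

By Uhlmann's theorem and the Fuchs–van de Graaf inequality [19], purifications of two states with $\|\rho-\sigma\|_1\le\delta$ can be brought within norm $\sqrt\delta$ of each other by an isometry on the purifying system. Here that system is the hair. We obtain an isometry $\mathcal D:\mathscr H_\epsilon\to\mathscr H_1\otimes\mathscr H_2\otimes\mathscr H_3$, with $\mathscr H_1=\mathscr H_2=\mathbb C^d$ and $\mathscr H_3$ auxiliary, which brings the state within $\sqrt\delta$ of $|\Phi\rangle_{1,\rm out}|\Phi\rangle_{2,\rm in}|0\rangle_3$.

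Any other $\Psi$ is obtained from $\Phi$ by an operator of norm at most $\sqrt d$ on the outside factor. That operator commutes with the evolution and with $\mathcal D$. Restoring the back reaction, we conclude that for every $\Psi$, with the same $\mathcal D$,

$$\boxed{\ \big\|\,\mathcal D|\Omega\rangle-|\chi\rangle\,|\Psi\rangle_{1,\rm out}\,|\Phi\rangle_{2,\rm in}\,|0\rangle_3\,\big\|\le\sqrt{d\,\delta}+\eta .\ }\tag{III.8}$$

When the right hand side is small, the subsystem $\mathscr H_1$ of the hair has replaced the inside partner in the original state of the pair. All relevant entropies are continuous, so $I_{{\rm out},\epsilon}\to2S_{\rm out}$ and $I_{\rm out,rest}\to0$ as $\delta,\eta\to0$.

## IV. Transfer of the entanglement to the quantum hair

### A. The limits of the spherical model

**Result 1.** *Let the hair be initially pure. If $l=0$, the state of the hair and the outside particle is separable at all times, and $I_{{\rm out},\epsilon}\le S_{\rm out}$. This holds for every $\tau$, every $J$ and every initial state of the other variables. For $J=2$ it holds for any interior dynamics that preserves the lattices. Moreover, for $l=0$ and a fixed initial state, $I_{{\rm out},\epsilon}\to0$ as $N,N'\to\infty$.*

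*Proof.* For $l=0$ the exact evolution operators $\mathcal U_k$ on the different lattices are functions of $m$ and $p_\phi^2$, in either identification of Section II C. They have a joint spectral resolution $\mathcal U_k=\int u_k(z)E(dz)$. If $\rho_0$ is the initial state of the geometry and the pair, then

$$\rho_{\epsilon,\rm out}=\int|h_z\rangle\langle h_z|\otimes{\rm Tr}_{m,\rm in}\big[E(dz)\rho_0\big],\qquad|h_z\rangle=\sum_k\sqrt{w_k}\,u_k(z)|\epsilon_k\rangle .\tag{IV.1}$$

This is a mixture of product states, as for the environment of any dephasing channel [20]. The conditional entropy $S_{\epsilon,\rm out}-S_\epsilon$ is concave, and it is non negative on product states. Hence $I_{{\rm out},\epsilon}\le S_{\rm out}$.

For $J=2$, applying $\mathcal U_1^\dagger$ on both lattices does not alter $\rho_{\epsilon,\rm out}$. The resulting operators $\mathbb 1$ and $\mathcal U_1^\dagger\mathcal U_2$ commute, so (IV.1) applies again.

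Finally, for $l=0$ the steps telescope, and the evolution depends on $\epsilon$ only through $\tau(\epsilon-N')-\tau(\epsilon+N)$. For large $N$ and $N'$ this varies with $\epsilon$ by at most $1/N+1/(N'-1)$. Thus $\mathcal U_k^\dagger\mathcal U_{k'}\to\mathbb 1$ strongly, and the hair factorizes. ∎

The correlations computed in [8] are therefore separable and transient. Purification needs both more lattices and non commuting evolutions.

### B. Scrambling at strong coupling

From now on the partner is irreducible. The traces of $A$ and $B$ only contribute phases, which drop out of (III.7), so we take both matrices traceless. Let $G\subset SU(d)$ be the closure of the group generated by $e^{isA}$ and $e^{isB}$, $s\in\mathbb R$. It is compact and connected, and its centre is finite by Schur's lemma. Hence $G$ is semisimple and has no non trivial one dimensional representation.

**Result 2.** *Fix an irreducible pair $A,B$, any $\tau$ obeying (II.3), and any probability density $w$ on $(0,1)$. For every continuous function $\varphi$ on $G$,*

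$$\lim_{g,N\to\infty}\ \sup_{0\le N'\le\infty}\ \Big|\int_0^1w(\epsilon)\,\varphi(U(\epsilon))\,d\epsilon-\int_G\varphi\,d\mu_{\rm Haar}\Big|=0 .\tag{IV.2}$$

*No relation between $g$ and $N$ is assumed.*

*Proof.* By Section III C we may take $N'$ finite. By the Peter–Weyl theorem it suffices to show that

$$\bar F\equiv\int w(\epsilon)F(\epsilon)\,d\epsilon\to0,\qquad F(\epsilon)=R(U(\epsilon)),$$

for each non trivial irreducible unitary representation $R$. Its dimension $d_R$ is at least two. Write $R(e^{isA})=e^{is\alpha}$ and $R(e^{isB})=e^{is\beta}$. Only scalars commute with both $\alpha$ and $\beta$, and so neither is itself a scalar.

In this proof we use the inner product $\langle X,Y\rangle={\rm Tr}(X^\dagger Y)/d_R$, for which unitaries have norm one. We extend $w$ by zero to the real line, and $F$ by formula (III.3). The symbol $o(1)$ refers to $g\to\infty$ and is uniform in $N$ and $N'$.

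#### 1. Comparing neighbouring lattices

We use van der Corput's averaging device. Fix $T>0$. Translations are continuous in $L^1$, so

$$\bar F=\int w(\epsilon)\,\frac1T\int_0^TF(\epsilon+s/g)\,ds\,d\epsilon+o(1).$$

Apply the Cauchy–Schwarz inequality in $\epsilon$, expand the square, and translate once more. This gives

$$\|\bar F\|^2\le\frac1T\int_{-T}^T|C(u)|\,du+o(1),\qquad C(u)=\int w(\epsilon)\,\langle F(\epsilon),F(\epsilon+u/g)\rangle\,d\epsilon .\tag{IV.3}$$

#### 2. Removing the distant sites

Fix an integer $L$. In the factors of $F(\epsilon+u/g)$ with $|n|>L$, replace $\epsilon+u/g$ by $\epsilon$. The coupling cancels against the size of the shift, so the error is at most a constant times $T\sum_{|n|>L}b_n=O(TL^{-1/2})$, independently of $g$, $N$ and $N'$. These factors then drop out of the inner product, by unitarity and cyclicity of the trace.

At the remaining sites, $gt_n(\epsilon+u/g)=gt_n(\epsilon)+ut_n'(\epsilon)+o(1)$, and likewise for $v_n$. Let $\Pi(\theta)$ be the ordered product of $e^{i\tilde\theta_n\beta}e^{i\theta_n\alpha}$ over these sites. With $\theta=(gt_n,gv_n)_n$ and $\omega=(t_n',v_n')_n$ we have

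$$\langle F(\epsilon),F(\epsilon+u/g)\rangle=Q+O(TL^{-1/2})+o(1),\qquad Q=\langle\Pi(\theta),\Pi(\theta+u\omega)\rangle .\tag{IV.4}$$

For fixed $L$, only finitely many ranges of sites occur as $N$ and $N'$ vary. Inserting the spectral decompositions of $\alpha$ and $\beta$ gives a finite sum

$$Q=\sum_\xi c_\xi(\epsilon,u)\,e^{ig\Theta_\xi(\epsilon)},\qquad\Theta_\xi=\sum_n\big(\xi_nt_n+\tilde\xi_nv_n\big).\tag{IV.5}$$

The coefficients $c_\xi$ are bounded and independent of $g$. The entries of $\xi$ belong to the finite set $\Xi$ of differences of two eigenvalues of $\alpha$, or of two eigenvalues of $\beta$.

#### 3. Resonances involve only finitely many sites

Call a site *outer* if $|n|\ge n_*+2$, and *inner* otherwise. At outer sites,

$$t_n'=\frac1{n+\epsilon}-\frac1{n+1+\epsilon},\qquad v_n'=\frac{{\rm sgn}\,n}{2|n+\epsilon|^{3/2}} .$$

These functions are analytic and linearly independent on $(0,1)$. To see the independence, continue a vanishing finite combination to the upper half plane and let $\epsilon\to-n$. The singularity of order $3/2$ forces $\tilde\xi_n=0$. The simple poles then force $\xi_n=\xi_{n-1}$ for all $n$, so all coefficients vanish.

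A non trivial combination therefore has at most countably many zeros. Consider those with coefficients in the countable additive group generated by $\Xi$ and $1$. For almost every $\epsilon$ none of them vanishes, and we call such $\epsilon$ *good*. In particular, the outer numbers $t_n'(\epsilon)$ are then rationally independent.

Call a finitely supported $\xi$ with entries in $\Xi$ *resonant* at $\epsilon$ if $\Theta_\xi'(\epsilon)=0$. Resonances can occur, since $\tau$ is arbitrary at the inner sites. At a good $\epsilon$, however, two resonant vectors with the same inner entries coincide, because their difference is a vanishing outer combination. There are finitely many choices of inner entries, and hence finitely many resonant vectors.

For $n_1\ge n_*+2$, let $E_{n_1}$ be the set of good $\epsilon$ at which every resonant vector vanishes on all sites $n\ge n_1$. We have shown that these sets increase to full measure as $n_1\to\infty$. They do not depend on $g$, $L$, $N$ or $N'$.

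Choose the block of sites $n_1\le n\le n_1+K$, and let $L,N>n_1+K$. If $\xi$ has a non zero entry in the block, then $\Theta_\xi'\neq0$ on $E_{n_1}$, and

$$\int_{E_{n_1}}w\,c_\xi\,e^{ig\Theta_\xi}\,d\epsilon\to0 .$$

This follows from the Riemann–Lebesgue lemma, using $\Theta_\xi$ as variable on each interval of the open set $\{\Theta_\xi'\ne0\}$. By dominated convergence it remains true after taking the modulus and integrating over $|u|\le T$. On $E_{n_1}$ we may thus replace $Q$ by the sum $\bar Q$ of those terms of (IV.5) for which $\xi$ vanishes on the block.

#### 4. Contraction on the block

The quantity $Q$ is the normalized trace of a matrix obtained from $Y=\mathbb 1$ by applying, for increasing $n$, the two maps

$$Y\mapsto e^{-i\tilde\theta_n\beta}\,Y\,e^{i\tilde\theta_n\beta}\,e^{iuv_n'\beta},\qquad Y\mapsto e^{-i\theta_n\alpha}\,Y\,e^{i\theta_n\alpha}\,e^{iut_n'\alpha}.$$

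Both are isometries. Let $P_\alpha$ and $P_\beta$ be the orthogonal projections onto the matrices commuting with $\alpha$ and with $\beta$. Passing to $\bar Q$ replaces the maps in the block by

$$Y\mapsto P_\beta(Y)\,e^{iuv_n'\beta},\qquad Y\mapsto P_\alpha(Y)\,e^{iut_n'\alpha}.$$

The output of the first of these commutes with $\beta$. Consequently,

$$|\bar Q|\le\prod_{n=n_1}^{n_1+K-1}q\big(e^{iut_n'\alpha}\big),\qquad q(Z)\equiv\max_{Y=P_\beta Y,\ \|Y\|=1}\big\|P_\beta\big(P_\alpha(Y)Z\big)\big\|\le1 .\tag{IV.6}$$

Let $Z$ be a unitary function of $\alpha$ with $q(Z)=1$. A maximizing $Y$ is then fixed by both projections, so it is a scalar. It follows that $P_\beta Z=Z$, and so $Z$ is a scalar too.

Now pick two distinct eigenvalues $\alpha_1,\alpha_2$ of $\alpha$. The unitary functions of $\alpha$ with ${\rm Re}\,[Z(\alpha_1)\overline{Z(\alpha_2)}]\le0$ form a compact set that contains no scalar. On it the continuous function $q$ is at most some $q_0<1$. Hence the $n$-th factor in (IV.6) is at most $q_0$ whenever $\cos[(\alpha_1-\alpha_2)ut_n']\le0$, and at most $1$ otherwise.

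The $K$ frequencies $(\alpha_1-\alpha_2)t_n'(\epsilon)$ are rationally independent. By the Kronecker–Weyl theorem the corresponding angles equidistribute on the torus as $u$ varies. The mean over $|u|\le T$ of the resulting bound on $|\bar Q|$ therefore tends to $[(1+q_0)/2]^K$.

We insert these estimates in (IV.3), bounding the inner product by one outside $E_{n_1}$. Taking $g\to\infty$, then $L\to\infty$, then $T\to\infty$, we find

$$\limsup_{g\to\infty}\ \sup_{N>n_1+K,\ N'\ge0}\|\bar F\|^2\le2\int_{(0,1)\setminus E_{n_1}}w\,d\epsilon+2\Big(\frac{1+q_0}2\Big)^K.\tag{IV.7}$$

The right hand side is arbitrarily small for large $n_1$ and $K$. ∎

### C. Generic and exact purification

**Result 3.** *Under the hypotheses of Result 2, the following statements hold uniformly for $0\le N'\le\infty$.*

*(a) Draw $J$ lattices independently from $w$ and superpose them with equal weights. Then*

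$$\lim_{g,N\to\infty}\mathbb E\,\delta^2=\frac{d^2-1}J .\tag{IV.8}$$

*(b) There are finite $g_0$ and $N_0$ such that, for any $g\ge g_0$, $N\ge N_0$ and $N'$, some superposition of at most $(d^2-1)^2+1$ lattices has $\delta=0$ exactly.*

*Proof.* (a) Separating the terms $k=k'$ in (III.7) gives

$$\mathbb E\,\delta^2=\frac{d^2-1}J+\Big(1-\frac1J\Big)\Big\|\int w\,{\rm Ad}\,U(\epsilon)\,d\epsilon\Big\|_2^2 .$$

By irreducibility, no non zero traceless matrix is invariant under $G$. The Haar average of ${\rm Ad}$ thus vanishes, and Result 2 removes the last term.

(b) Regard ${\rm Ad}\,U$ as a real matrix acting on traceless Hermitian matrices. Let $\mathcal V$ be the real span of ${\rm Ad}\,G$, which has dimension at most $(d^2-1)^2$. For a unit vector $X\in\mathcal V$, the function ${\rm Tr}(X^T{\rm Ad}\,U)$ on $G$ is continuous, is not identically zero, and has zero Haar mean. Its negative part $\varphi_X\ge0$ therefore has positive mean.

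The functions $\varphi_X$ form a compact subset of $C(G)$. Their means have a positive lower bound, and (IV.2) holds uniformly in $X$. For large $g$ and $N$, every unit vector $X$ thus admits an $\epsilon$ with ${\rm Tr}(X^T{\rm Ad}\,U(\epsilon))<0$.

If zero were outside the convex hull of the matrices ${\rm Ad}\,U(\epsilon)$, the separation theorem would provide a unit vector $X\in\mathcal V$ for which this trace is never negative. Hence zero lies in the convex hull. By Carathéodory's theorem it is a convex combination of at most $\dim\mathcal V+1$ of these matrices. We take the coefficients as the weights $w_k$. ∎

Choosing $N'=\infty$ in (b) gives a single initial state of the hair for which, by (III.6), $\delta=O(g/\sqrt{N'})$ at all late times. For the qubit of [8], ten lattices suffice.

Several features of the statement cannot be avoided. The terms $k=k'$ in (III.7) give $\delta^2\ge d^2/J-1$, so the scaling $J\sim d^2$ in (a) is optimal. If the partner is reducible, a non trivial projector is conserved. In the state $\Phi$ it stays perfectly correlated with an outside observable, and (I.1) forbids complete purification. Finally, at fixed $\tau$ one has $\|U(\epsilon)-U(\epsilon')\|=O(g)$ by (II.7), so nothing is transferred as $g\to0$.

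### D. Arbitrary coupling

A weak coupling can be compensated by the Planckian region. Since the theory does not fix $\tau$ there, we ask what happens for a typical choice.

Fix any $J$ distinct lattices in $(0,1)$, with equal weights. Draw the values $\tau(n+\epsilon_k)$, $0\le n<n_*$, independently and uniformly from a bounded interval $\mathcal I$. Interpolate them by a $C^1$ function, which is kept fixed for $a\le0$ and for $a\ge n_*$. Each draw defines an ordinary unitary theory.

**Result 4.** *For every irreducible partner and every $g>0$ there are constants $C$ and $\varrho<1$, depending only on $gA$, $gB$ and $\mathcal I$, such that for all $N\ge n_*$ and $1\le N'\le\infty$,*

$$\mathbb E\,\delta^2\le\frac{d^2-1}J+C\varrho^{2n_*}.\tag{IV.9}$$

*Proof.* Take $N'$ finite, the case $N'=\infty$ following by bounded convergence. With $\tau_n=\tau(n+\epsilon)$, the factors in (III.3) regroup as

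$$U=e^{ig\tau_{-N'}A}\,\kappa(\tau_{-N'})\cdots\kappa(\tau_{N-1})\,e^{-ig\tau_NA},\qquad\kappa(s)=e^{-igsA}\,e^{-ige^{-s/2}B}\,e^{igsA}.$$

Hence $\mathbb E\,{\rm Ad}\,U(\epsilon_k)$ equals $\mathcal M^{n_*}$ multiplied on both sides by unitaries, where $\mathcal M$ is the average of ${\rm Ad}\,\kappa(s)$ over $\mathcal I$. Different lattices are independent, so

$$\mathbb E\,\delta^2\le\frac{d^2-1}J+\|\mathcal M^{n_*}\|_2^2 .$$

It remains to show that $\mathcal M$ has no eigenvalue of modulus one. Suppose that $\mathcal Mx=zx$ with $|z|=1$ and $x\neq0$ in an irreducible component $R$ of ${\rm Ad}$, with generators $\alpha$ and $\beta$. This component is non trivial. Strict convexity of the norm gives $R(\kappa(s))x=zx$ on $\mathcal I$, and analyticity extends this to all real $s$. Letting $s\to\infty$ gives $z=1$.

For large $s$ the eigenvalues of $ge^{-s/2}\beta$ lie in $(-2\pi,2\pi)$, so $\beta\,e^{igs\alpha}x=0$. By analyticity this again holds for all $s$. The vectors $e^{igs\alpha}x$ then span a subspace that is preserved by $\alpha$ and annihilated by $\beta$. Irreducibility forces $\beta=0$, whereas $\beta$ is not a scalar in a non trivial irreducible representation. ∎

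### E. Interpretation

Results 3 and 4, combined with (III.5) and (III.8), establish the mechanism of [3] in this model. For a macroscopic black hole, the outside particle ends up sharing its original entangled state with a subsystem of the hair, to any prescribed accuracy. It retains no correlation with the inside partner or with the smooth geometry, and the mass distribution is unchanged. This persists over the whole range of areas beyond the singularity in which the model applies.

The effect is due to discreteness. Suppose that each $W_n$ were replaced by the time ordered exponential of the continuum Hamiltonian over the same step. The product would depend on $\epsilon$ only through its two endpoints, where the Hamiltonian is $O(g|a|^{-1/2})$, and the hair would factorize as $N,N'\to\infty$. The discrete step differs from that exponential by $O((g+g^2)|n|^{-3/2})$, which is summable. The model therefore has the correct continuum behaviour at large area, and the permanent record is made where the phases per step are large.

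We can also identify the modes to which each result applies. On the Schwarzschild background $e^{-y_0}=4\sqrt\pi/\ell_0$, and (III.1) gives

$$g^2\|A\|\,\|B\|=\frac{l(l+1)\,\|p_\phi^2\|\,\|\phi^2\|}{64\sqrt\pi\,M}.\tag{IV.10}$$

For a low lying excitation, strong coupling thus means $l^2\gg M$, a strongly blue shifted mode.

Modes of fixed $l\ge1$, with $gA$ of order one and $gB\propto1/M$, fall under Result 4. Dividing $B$ by $M$ and shifting $\mathcal I$ by $-2\log M$ only conjugates $\mathcal M$ by a unitary. These modes are therefore purified with a thickness $n_*$ independent of $M$, provided that $\tau$ descends to about $-2\log M$ in the Planckian region. The bound (III.4) still tends to zero, since $\sum|t_n|=O(\log M)$ and $g\|B\|\sum|v_n|=O(1)$.

## V. Discussion

A resolution of the information puzzle by Planckian granularity needs hidden degrees of freedom that cost no mass, and a dynamics that hands the entanglement of the radiation over to them. The model of [8] has the first ingredient, but its correlations are separable, bounded by $S_{\rm out}$, and transient. We have shown that one more term of the classical constraint, quantized as a separate factor of the discrete evolution, raises the mutual information to its maximum $2S_{\rm out}$ and makes it permanent. At strong coupling this requires no tuning of the regularization or of the state of the hair.

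The result remains a statement about a toy model. The partner has finitely many levels, and the proofs rely on the compactness that this provides. The product form (II.4) is a quantization choice, and the permanence of the effect depends on not replacing it by the continuum propagator. Result 2 gives no numerical value for the coupling at which a given accuracy is reached. Low angular momenta of large black holes are covered only for the regularizations of Result 4, and the $l=0$ mode is not purified at all. As in [8], the hair starts in a coherent superposition of lattices, and reading the stored state requires observables that connect different $\epsilon$ sectors (see [6] for their existence). The evaporation itself is not described.

Result 1 also gives a test for more realistic models. A hair that only selects among commuting evolutions cannot purify the radiation, however much entropy it generates. Any model of this kind must contain non commuting terms that act on the infalling matter in the Planckian region.
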